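\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage{url,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Past}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[The Sharp Rate for HJ Equations on Junctions]{The Sharp Rate of Convergence for \\ Hamilton-Jacobi Equations with Kirchhoff Junction Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rate of the vanishing viscosity limit for the Cauchy problem for Hamilton-Jacobi equations on a junction with a Kirchhoff condition. For Lipschitz data and general non-convex Hamiltonians the error is $O(\eps^{1/3})$, which improves Morfe's bound $O(\eps^{1/7})$. Monotone finite-difference schemes converge with the same exponent. The exponent $\frac13$ is optimal, both for convex Hamiltonians and for Hamiltonians independent of time. In particular, the rate $\eps^{1/2}$, which holds in Euclidean space and for stationary junction problems, fails for the Cauchy problem on a junction.
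\end{abstract}

\maketitle

\section{Introduction}

This paper identifies the optimal exponent in the error estimates for time-dependent Hamilton-Jacobi equations with a Kirchhoff junction condition.

Let $I_1,\dots,I_K$ be copies of $(0,\infty)$, and let $\I$ be the union of their closures with the origins identified. We consider
\begin{equation}\label{E:HJ}
\left\{\begin{array}{rl}
u_t+H_i(t,x,u_{x_i})=0 & \text{in } I_i\times(0,T)\\
\sum_{i=1}^K u_{x_i}=0 & \text{on } \{0\}\times(0,T)\\
u=u_0 & \text{on } \I\times\{0\}
\end{array}\right.
\end{equation}
and its viscous regularization
\begin{equation}\label{E:visc}
\left\{\begin{array}{rl}
u^\eps_t-\eps u^\eps_{x_ix_i}+H_i(t,x,u^\eps_{x_i})=0 & \text{in } I_i\times(0,T)\\
\sum_{i=1}^K u^\eps_{x_i}=0 & \text{on } \{0\}\times(0,T)\\
u^\eps=u_0 & \text{on } \I\times\{0\}.
\end{array}\right.
\end{equation}
Morfe \cite{M} proved that $|u^\eps-u|\le C\eps^{1/7}$, and that the stationary problem has the Euclidean rate $\eps^{1/2}$. Under the same assumptions we prove the following.

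\begin{theorem}\label{T:visc}
Assume \eqref{A:lip}--\eqref{A:data}. For every $\eps\in(0,1]$,
\[
\sup_{\I\times[0,T]}|u^\eps-u|\le C\eps^{1/3}.
\]
The constant depends only on $T$, the constant $L$ of Proposition \ref{P:known}, and the Lipschitz constants of the $H_i$ on $\{|p|\le L+2\}$.
\end{theorem}

The proof also covers explicit schemes. Given steps $h,k\in(0,1]$, let $D^\pm$ be the forward and backward difference quotients along an edge, and let $h_i$ be the point $h$ of $I_i$. Define $U$ on the grid by
\begin{equation}\label{E:scheme}
\left\{\begin{array}{ll}
U(x,t+k)=U(x,t)-kF_i\big(t,x,D^-U(x,t),D^+U(x,t)\big) & \text{if } x\in I_i\\
U(0,t+k)=\frac1K\sum_{i=1}^K U(h_i,t+k)\\
U(x,0)=u_0(x).
\end{array}\right.
\end{equation}

\begin{theorem}\label{T:scheme}
Assume \eqref{A:lip}--\eqref{A:data} and \textup{(F1)--(F3)} below. At every grid point of $\I\times[0,T]$,
\[
|U-u|\le C(h+k)^{1/3}.
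\]
The constant depends only on $T$, a common Lipschitz constant $L$ of $U$ and $u$, the constant in \textup{(F2)}, and the Lipschitz constants of the $H_i$ on $\{|p|\le L+2\}$.
\end{theorem}

The corresponding exponent in \cite{M} is again $\frac17$. Neither theorem can be improved.

\begin{theorem}\label{T:sharp}
Let $K=2$. There is a $c>0$ such that the following hold for all small $\eps$.
\begin{itemize}
\item[(i)] Let $u_0=0$ and
\begin{equation}\label{E:example}
H_1(t,p)=(|p|-1)^+-f(t),\qquad H_2(t,p)=(|p|-1)^++f(t),
\end{equation}
with $f(t)=\eps^{1/3}\sin(\eps^{-1/3}t)$. Then $\sup|u^\eps-u|\ge c\eps^{1/3}$. The Lax-Friedrichs scheme with $h=2k=\eps$ satisfies $\sup|U-u|\ge ch^{1/3}$.
\item[(ii)] There is a $1$-Lipschitz function $f$, independent of $\eps$, for which \eqref{E:example} and $u_0=0$ give $\sup|u^\eps-u|\ge c\eps^{1/3}|\log\eps|^{-2}$.
\item[(iii)] There are Hamiltonians $H_i(x,p)$ independent of time and a datum $u_0$, satisfying \eqref{A:lip}--\eqref{A:data} uniformly in $\eps$, for which $\sup|u^\eps-u|\ge c\eps^{1/3}$.
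\end{itemize}
\end{theorem}

The Hamiltonians in (i) are convex and satisfy the assumptions uniformly in $\eps$. Thus the worst error over the class has order exactly $\eps^{1/3}$, and by (ii) no larger exponent is valid even when the constant may depend arbitrarily on the equation. The examples use the dependence of $H_i$ on $t$ or on $x$. We do not decide whether the rate improves when every $H_i$ depends on $p$ alone.

\subsection{Ideas and difficulties}
We compare the two solutions at independent times, through a regularization $W(t,s)$ of $\sup_x(u^\eps(x,t)-u(x,s))$ at a length scale $\kappa$. Up to a drift of order $\eps/\kappa+\kappa+|t-s|$, this function has two properties.

First, $W$ can increase along a line $t-s=\text{const}$ only where it is within $O(\kappa)$ of the junction value $u^\eps(0,t)-u(0,s)$. Second, on every rectangle $W$ obeys a maximum principle against affine functions of $t-s$, with an error $O(\kappa)$. The second property is a stationary statement in disguise. Maximizing $u^\eps-\lambda t$ over a time interval produces a stationary sub-solution, and no continuity of time derivatives is needed.

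The difficulty is to add up the errors $O(\kappa)$ efficiently. Since the junction is a single point, the junction value is a function of $t$ plus a function of $s$. We use this to sweep the $(t,s)$ square by an L-shaped front, keeping $W$ below a convex function of $t-s$, in such a way that the front can only be stopped at its corner. Each time it stops we raise the convex function locally. The \emph{area} added is $O(\kappa)$ per unit of distance travelled by the corner, so the height gained is $O(\sqrt\kappa)$. The total error is $O(\sqrt\kappa+\eps/\kappa)$, and we take $\kappa=\eps^{2/3}$.

The lower bounds rest on the following effect. The inviscid solution responds instantly to whichever edge pulls the junction value down faster. Where a Hamiltonian is flat, the viscous equation is the heat equation, which averages out oscillations of amplitude $a$ and period $a$ as long as $a^3\lesssim\eps$.

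\subsection{Assumptions}
As in \cite{M}, we assume for each $i$ that
\begin{gather}
H_i \text{ is Lipschitz on } [0,T]\times\overline{I_i}\times[-R,R] \text{ for every } R>0,\label{A:lip}\\
H_i(t,x,p)\to\infty \text{ as } |p|\to\infty, \text{ uniformly in } (t,x),\label{A:coer}\\
|H_i(t,x,p)-H_i(s,x,p)|\le D|t-s|,\qquad \sup_{t,x}|H_i(t,x,0)|<\infty,\label{A:time}\\
u_0 \text{ is Lipschitz on } \I.\label{A:data}
\end{gather}
(The first inequality in \eqref{A:time} is printed in \cite{M} with two space variables, but is used there at a single point.) Assumptions \eqref{A:coer} and \eqref{A:time} enter our proofs only through Proposition \ref{P:known}. The condition $\sum u_{x_i}=B$ reduces to $B=0$ on subtracting $Bx/K$ from $u$.

For the scheme we assume:
\begin{itemize}
\item[(F1)] The right side of the first line of \eqref{E:scheme} is non-decreasing in each of $U(x-h,t)$, $U(x,t)$ and $U(x+h,t)$.
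\item[(F2)] The $F_i$ are uniformly Lipschitz in their last two arguments.
\item[(F3)] $U$ is Lipschitz on the grid, and $F_i(t,x,p,p)=H_i(t,x,p)$ whenever $|p|\le 1+\sup|D^\pm U|$.
\end{itemize}
The schemes of \cite{M} have these properties, with constants independent of the mesh, under a CFL condition; see \cite[Section 7 and Appendix D]{M}.

\subsection{Related work}
The exponent $\frac12$ in Euclidean space is due to Crandall and Lions \cite{CL}. Lions and Souganidis \cite{LS1,LS2} proved that non-convex Kirchhoff problems are well posed; see also \cite{BC}, and \cite{CMS} for the vanishing viscosity limit on networks. To our knowledge, the estimates of \cite{M} were the best available for general Hamiltonians.

Larger exponents are known under structural assumptions. For the flux-limited solutions of Imbert and Monneau \cite{IM}, with quasi-convex $H_i(p)$ of class $C^2$ having a non-degenerate minimum, Guerand and Koumaiha \cite{GK} obtained for their scheme the exponent $\frac12$ in the strictly limited case and $\frac25$ otherwise. Semi-Lagrangian schemes for convex problems are analyzed in \cite{CFF,CCP}. We do not improve those results in their own settings.

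The proof of Lemma \ref{L:B} adapts the stationary argument of \cite{M}, which originates in \cite{LS1}: the test function is tilted by the slopes of the sub-solution at the junction. We combine it with a boundary perturbation familiar from Neumann problems \cite{L}. Treating the two time variables separately has precedents in the comparison proofs of Guerand \cite{G} and of Forcadel, Imbert and Monneau \cite{FIM}. The main new ingredients here are Lemma \ref{L:growth} and the examples.

\subsection{Outline}
Section \ref{S:comp} proves a quantitative comparison theorem. Sections \ref{S:visc} and \ref{S:scheme} deduce Theorems \ref{T:visc} and \ref{T:scheme} from it. Theorem \ref{T:sharp} is proved in Section \ref{S:sharp}.

\subsection{Notation and conventions}
We write $d$ for the geodesic distance on $\I$. Lipschitz constants on $\I\times[0,T]$ refer to $d(x,y)+|t-s|$. Our edges are the reflections of those in \cite{M}. We use throughout the function
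\[
\zeta(x)=2\arctan x-x\qquad(x\ge0).
\]
It satisfies $\zeta(0)=0$, $\zeta'(0)=1$, $\zeta\le1$, $|\zeta'|\le1$ and $|\zeta''|\le2$. It is positive on $(0,1]$ and tends to $-\infty$ at infinity.

\subsection{Preliminaries on viscosity solutions}
A test function is continuous on $\I\times[0,T]$ and $C^2$ on each $\overline{I_i}\times[0,T]$. For $\eps\ge0$ put $E_i=\varphi_t-\eps\varphi_{x_ix_i}+H_i(t,x,\varphi_{x_i})$. A continuous function $u$ is a sub-solution if, at every local maximum $(x,t)$ of $u-\varphi$ with $t>0$,
\[
E_i\le0\ \text{ if } x\in I_i,\qquad \min\Big\{-\sum_i\varphi_{x_i},\ \min_iE_i\Big\}\le0\ \text{ if } x=0.
\]
For super-solutions one takes local minima, replaces each $\min$ by $\max$, and reverses the inequalities.

As usual, these inequalities remain valid at a time $t_0$ if the extremum is only relative to times $t\le t_0$: make it strict and add a penalty $\delta/(t_0-t)$. The substitution
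\begin{equation}\label{E:flip}
u\mapsto-u,\qquad H_i(t,x,p)\mapsto-H_i(t,x,-p)
\end{equation}
exchanges sub- and super-solutions.

We quote the following from \cite{LS2} and \cite[Section 3 and Appendix C]{M}.

\begin{prop}\label{P:known}
Assume \eqref{A:lip}--\eqref{A:data}.
\begin{itemize}
\item[(a)] For both \eqref{E:HJ} and \eqref{E:visc}, uniformly continuous sub- and super-solutions that are ordered initially remain ordered. Each problem has a unique uniformly continuous solution, and the solution map is non-expansive in the supremum norm.
\item[(b)] There is an $L\ge1$, depending on $u_0$ only through its Lipschitz constant, such that the solution of \eqref{E:HJ} is $L$-Lipschitz. Moreover, for each $\eps\in(0,1]$ there is a datum $\tilde u_0$ with $\sup|\tilde u_0-u_0|\le L\eps$ for which the solutions of \eqref{E:HJ} and \eqref{E:visc} are both $L$-Lipschitz.
\end{itemize}
\end{prop}

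\section{The Cauchy Problem: A Quantitative Comparison Principle}\label{S:comp}

Fix $L,\Lambda\ge1$, $\eps\in(0,1]$ and $h,k\in[0,\eps]$. In this section we assume only that each $H_i$ is $\Lambda$-Lipschitz on $[0,T]\times\overline{I_i}\times[-L-2,L+2]$.

Let $X=\I$ if $h=0$, and otherwise let $X$ be the grid of step $h$ in $\I$. Put $X_i=X\cap\overline{I_i}$. Likewise let $\T=[0,T]$ if $k=0$, and $\T=\{0,k,2k,\dots\}\cap[0,T]$ otherwise. Put $\T_t=\T\cap[t-\eps,t]$.

\begin{definition}
An $L$-Lipschitz function $w$ on $\I\times[0,T]$ is an \emph{$\eps$-sub-solution} if the following hold for every $t\in\T$ with $t\ge\eps$.
\begin{itemize}
\item[(S1)] Let the second derivatives of $\varphi\in C^2(\overline{I_i}\times[0,T])$ be bounded by $m\le1/\eps$. If the maximum of $w-\varphi$ over $X_i\times\T_t$ is attained at $(x,t)$ with $x>0$, then
\[
\varphi_t(x,t)+H_i(t,x,\varphi_x(x,t))\le\Lambda\eps(1+m).
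\]
\item[(S2)] Let $\lambda\in\R$, $c\in\R^K$, and $r>0$ with $r\ge h$. Suppose that
\[
w(x,t')-\lambda t'-c_ix\le w(0,t)-\lambda t
\]
for all $i$, all $x\in X_i\cap[0,r]$ and all $t'\in\T_t$. Then $\sum_ic_i\ge0$.
\end{itemize}
\end{definition}

In (S1) we automatically have $|\varphi_x(x,t)|\le L+1$. For $h>0$ this follows by comparison with the points $(x\pm h,t)$.

\begin{theorem}\label{T:comp}
Let $w$ be an $\eps$-sub-solution and $v$ an $L$-Lipschitz super-solution of \eqref{E:HJ}, with $w\le v$ on $X\times\{0\}$. Then $w-v\le C\eps^{1/3}$ in $\I\times[0,T]$, where $C$ depends only on $L$, $\Lambda$ and $T$.
\end{theorem}

We first state three lemmas and deduce the theorem. The lemmas are proved afterwards. In this section, constants depend only on $L$, $\Lambda$ and $T$.

\subsection{Proof of Theorem \ref{T:comp}}
The first lemma involves no differential equation. Let $Q=[t_*,T]^2$ with $0\le t_*<T$. We regard a function of one variable $\tau$ as a function on $Q$ by setting $\tau=t-s$. The \emph{lower sides} of a rectangle $[t_0,t_1]\times[s_0,s_1]$ are its sides $\{t=t_0\}$ and $\{s=s_0\}$.

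Given $N,\sigma,\rho>0$, put $\Sigma=\{(t,s)\in Q:|t-s|\le\rho\}$. Consider the following conditions on functions $Z,G:Q\to\R$.
\begin{itemize}
\item[(A)] If $Z>G$ on a segment $\{(s+\tau,s):s_0\le s\le s_1\}\subset\Sigma$, then $Z(s_1+\tau,s_1)\le Z(s_0+\tau,s_0)$.
\item[(B)] Let $\ell$ be an affine function of $\tau$ with $|\ell'|\le2N$. If $Z\le\ell$ on the lower sides of a rectangle $R\subset\Sigma$, then $Z\le\ell+\sigma$ in $R$.
\end{itemize}

\begin{lemma}\label{L:growth}
Let $\sigma\le NT$ and $\rho=200\sqrt{\sigma T/N}$. Suppose that $Z$ is $N$-Lipschitz in each variable, that $G(t,s)=g_1(t)+g_2(s)$ with $g_1,g_2$ continuous, and that $G\le Z+\sigma$. If \textup{(A)} and \textup{(B)} hold, then
\[
Z(t,t)\le Z(t_*,t_*)+33\sqrt{N\sigma T}\qquad\text{for all } t\in[t_*,T].
\]
\end{lemma}

We may assume that $\eps$ is small, since $w-v\le C$ in any case. Set
\[
\kappa=\eps^{2/3},\qquad N=2L+1,\qquad t_*=(N+1)\kappa,
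\]
and define
\[
W(t,s)=\sup\Big\{w(x,t')-v(y,s)-\frac{(x-y)^2+(t-t')^2}{2\kappa}\Big\},
\]
where the supremum is over all $i$, $x\in X_i$, $y\in\overline{I_i}$ and $t'\in\T$. Since $w$ and $v$ are Lipschitz and $h,k\le\kappa$,
\begin{equation}\label{E:W}
\Big|W(t,s)-\sup_{x\in\I}\big(w(x,t)-v(x,s)\big)\Big|\le C\kappa.
\end{equation}
Suppose that $t'$ maximizes $w(x,t')-(t-t')^2/2\kappa$ over $\T$. Comparison with a point of $\T$ within $\kappa$ of $t$ shows that $r=|t-t'|/\kappa$ satisfies $r^2-1\le2L(r+1)$. Hence
\begin{equation}\label{E:tt}
|t-t'|\le N\kappa.
\end{equation}
It follows that $W$ is $N$-Lipschitz in $t$. It is $L$-Lipschitz in $s$. For $\beta\in(0,1]$, the function
\[
Z(t,s)=W(t,s)-\beta s
\]
is therefore $N$-Lipschitz in each variable.

\begin{lemma}\label{L:A}
There are constants $C_1,C_2$ such that, if $\beta\ge C_2(\rho+\kappa+\eps/\kappa)$, then \textup{(A)} holds with
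\[
G(t,s)=w(0,t)-v(0,s)-\beta s+C_1\kappa.
\]
\end{lemma}

\begin{lemma}\label{L:B}
There are constants $C_2,C_3$ such that, if $\beta\ge C_2(\rho+\kappa+\eps/\kappa)$, then \textup{(B)} holds for every $\sigma\ge C_3\kappa$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:comp}]
The constants $C_1,C_2,C_3$ do not depend on $\rho$ or $\beta$. By \eqref{E:W}, we can choose $\sigma=C\kappa\ge C_3\kappa$ such that $G\le Z+\sigma$. Define $\rho$ as in Lemma \ref{L:growth}, and let $\beta=C_2(\rho+\kappa+\eps/\kappa)$, with $C_2$ valid for both lemmas. Then $\beta\le C\eps^{1/3}$. For small $\eps$ we have $\beta\le1$, $\sigma\le NT$ and $t_*<T$.

By \eqref{E:W} and the initial condition, $Z(t_*,t_*)\le C\kappa$. Lemma \ref{L:growth} now gives, for $t\ge t_*$,
\[
w(x,t)-v(x,t)\le Z(t,t)+\beta T+C\kappa\le C\eps^{1/3}.
\]
For $t\le t_*$, Lipschitz continuity gives $w-v\le C\kappa$.
\end{proof}

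\subsection{Proof of Lemma \ref{L:growth}}
Subtracting a constant from $Z$ and $G$, assume that $Z(t_*,t_*)=0$. Put $E=33\sqrt{N\sigma T}$, so that $33\sigma\le E$ and $N\rho\ge6E$. Let $\Omega_0(\tau)=2N|\tau|$. A \emph{barrier} is a convex, $2N$-Lipschitz function $\Omega\ge\Omega_0$ on $\R$ with $\Omega(0)\le E$.

Order the points of $Q$ coordinatewise. For $z=(t_0,s_0)\in Q$ define the L-shaped region
\[
\Past(z)=\{(t,s)\in Q: t\le t_0\ \text{ or }\ s\le s_0\}.
\]
Call $z$ \emph{terminal} if $t_0=T$ or $s_0=T$, that is, if $\Past(z)=Q$. Call $z$ \emph{admissible} for $\Omega$ if $Z\le\Omega$ on $\Past(z)$. The admissible points form a compact set, so each of them lies below a maximal one.

Let $z$ be admissible for a barrier $\Omega$, and let $(t,s)\in\Past(z)$. The diagonal point with both coordinates equal to $\min\{t,s\}$ also lies in $\Past(z)$. Hence $Z(t,s)\le E+N|t-s|$, while $\Omega\ge2N|t-s|$. Consequently,
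\begin{equation}\label{E:strip}
(t,s)\in\Past(z)\ \text{ and }\ Z(t,s)\ge\Omega(t-s)-3\sigma\quad\Longrightarrow\quad N|t-s|\le2E.
\end{equation}

\textbf{Step 1: The front stops only at its corner.} Let $z=(t_0,s_0)$ be a maximal admissible point for a barrier $\Omega$, and suppose it is not terminal. We claim that
\begin{equation}\label{E:corner}
Z(z)\ge\Omega(t_0-s_0)-3\sigma.
\end{equation}

We first show that $G(t_0,s_1)\ge\Omega(t_0-s_1)$ for some $s_1\ge s_0$. If not, then $G<\Omega$ on $R_\delta=[t_0,t_0+\delta]\times[s_0,T]$ for some $\delta\in(0,\sigma/N)$. By maximality, $Z>\Omega$ at some point $z'\in R_\delta$. Follow the line $t-s=\text{const}$ backward from $z'$ to a point $\hat z$ on the lower sides of $R_\delta$. The barrier is constant along this line.

We have $\hat z\in\Past(z)$ and $Z(\hat z)\ge Z(z')-2N\delta\ge\Omega-2\sigma$. By \eqref{E:strip}, the segment from $\hat z$ to $z'$ lies in $\Sigma$. Let $z''$ be the last point of this segment at which $Z\le\Omega$. Between $z''$ and $z'$ we have $Z\ge\Omega>G$. Then (A) gives $Z(z')\le Z(z'')\le\Omega$, a contradiction.

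The same argument gives $t_1\ge t_0$ with $G(t_1,s_0)\ge\Omega(t_1-s_0)$. Put $\tau_-=t_0-s_1$ and $\tau_+=t_1-s_0$. Since $G\le Z+\sigma$, \eqref{E:strip} gives $N|\tau_\pm|\le2E$. So $R=[t_0,t_1]\times[s_0,s_1]$ lies in $\Sigma$.

Let $\ell$ be the affine function that agrees with $\Omega$ at $\tau_-$ and $\tau_+$, taken constant if these coincide. By convexity, $\Omega\le\ell$ in $R$. The lower sides of $R$ lie in $\Past(z)$, so (B) gives $G\le Z+\sigma\le\ell+2\sigma$ at $(t_1,s_1)$. Now $G-\ell$ is a function of $t$ plus a function of $s$. Therefore
\[
(G-\ell)(t_0,s_0)=(G-\ell)(t_0,s_1)+(G-\ell)(t_1,s_0)-(G-\ell)(t_1,s_1)\ge-2\sigma.
\]
Since $Z\ge G-\sigma$ and $\ell\ge\Omega$ at $z$, this proves \eqref{E:corner}.

\textbf{Step 2: Raising the barrier.} Keep $z$ and $\Omega$ as in Step 1, and put $\tau_0=t_0-s_0$. By \eqref{E:strip} and \eqref{E:corner}, $N|\tau_0|\le2E$, so that $\Omega(\tau_0)\le5E$. For $\theta\ge0$,
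\[
4N\theta-10E\le\Omega(\tau_0+\theta)+\Omega(\tau_0-\theta)-2\Omega(\tau_0)\le4N\theta.
\]
Choose $\theta$ so that the middle expression equals $2\sigma$. Then $\sigma/2N\le\theta\le3E/N$.

Now let $\ell$ be the affine function that agrees with $\Omega$ at $\tau_0\pm\theta$, and set
\[
\widetilde\Omega=\max\{\Omega,\ \ell+5\sigma\}.
\]
This function is convex and $2N$-Lipschitz. The convex function $\Omega-\ell$ equals $-\sigma$ at $\tau_0$ and vanishes at $\tau_0\pm\theta$. It is therefore at least $-2\sigma$ everywhere, and at least $5\sigma$ where $|\tau-\tau_0|\ge6\theta$. Hence
\begin{equation}\label{E:area}
0\le\widetilde\Omega-\Omega\le7\sigma,\qquad\int_\R(\widetilde\Omega-\Omega)\,d\tau\le84\sigma\theta.
\end{equation}

The rectangle $(z+[0,\theta]^2)\cap Q$ lies in $\Sigma$, because $N(|\tau_0|+\theta)\le5E$. On its lower sides, $Z\le\Omega\le\ell$. By (B),
\begin{equation}\label{E:room}
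Z\le\ell+\sigma\le\widetilde\Omega-4\sigma\qquad\text{in } (z+[0,\theta]^2)\cap Q.
\end{equation}

\textbf{Step 3: Iteration.} The point $(t_*,t_*)$ is admissible for $\Omega_0$. Let $z_0$ be a maximal admissible point. As long as $z_n$ is not terminal, apply Step 2 to $z_n$ and $\Omega_n$ to obtain $\theta_n$ and $\Omega_{n+1}=\widetilde\Omega_n$. Then choose a maximal admissible point $z_{n+1}\ge z_n$ for $\Omega_{n+1}$.

We check by induction that $\Omega_{n+1}$ is a barrier. Suppose that $\Omega_0,\dots,\Omega_n$ are barriers and that $z_0,\dots,z_n$ are not terminal. For $j<n$, \eqref{E:corner} at $z_{j+1}$ and \eqref{E:room} at $z_j$ show that $z_{j+1}\notin z_j+[0,\theta_j]^2$. So $t+s$ increases by at least $\theta_j$ from $z_j$ to $z_{j+1}$, and
\begin{equation}\label{E:sum}
\sum_{j<n}\theta_j\le2T.
\end{equation}
The function $\Omega_n-\Omega_0$ is non-negative and $4N$-Lipschitz. By \eqref{E:area} and \eqref{E:sum},
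\[
\frac{\Omega_n(0)^2}{4N}\le\int_\R(\Omega_n-\Omega_0)\,d\tau\le168\sigma T.
\]
Thus $\Omega_{n+1}(0)\le26\sqrt{N\sigma T}+7\sigma\le E$, as required.

Since $\theta_j\ge\sigma/2N$, \eqref{E:sum} forces some $z_n$ to be terminal. Then $Z\le\Omega_n$ in all of $Q$, and $Z(t,t)\le\Omega_n(0)\le E$. \qed

\subsection{Proofs of Lemmas \ref{L:A} and \ref{L:B}}

\begin{proof}[Proof of Lemma \ref{L:A}]
Suppose that $Z>G$ on the segment and that $Z(s_1+\tau,s_1)>Z(s_0+\tau,s_0)$. Let $M$ be the maximum of $Z$ on the segment. For $\delta\in(0,\kappa)$, maximize
\[
\Psi=w(x,t')-v(y,s)-\frac{(x-y)^2+(s+\tau-t')^2}{2\kappa}-\beta s+\delta(\zeta(y)-1)
\]
over all $i$, $x\in X_i$, $y\in\overline{I_i}$, $t'\in\T$ and $s\in[s_0,s_1]$. The maximum is attained and tends to $M$ as $\delta\to0$. Since $\Psi\le Z(s+\tau,s)$, a maximum point has $s>s_0$ when $\delta$ is small.

At such a point, \eqref{E:tt} gives $|s+\tau-t'|\le N\kappa$. In particular $t'\ge t_*-N\kappa\ge\eps$. Comparison with $y=x$ gives $|x-y|\le C\kappa$. If $x=0$ or $y=0$, then
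\[
\max\Psi\le w(0,s+\tau)-v(0,s)-\beta s+C\kappa.
\]
We fix $C_1$ to be this $C$ plus one. The right side is then $G(s+\tau,s)-\kappa<M-\kappa$, which is impossible for small $\delta$. So $x,y>0$.

Put $p=(x-y)/\kappa$ and $q=(t'-s-\tau)/\kappa$. By (S1) and the super-solution property,
\[
q+H_i(t',x,p)\le2\Lambda\eps/\kappa,\qquad q-\beta+H_i(s,y,p+\delta\zeta'(y))\ge0.
\]
Here $|p|\le L+1$ and $|t'-s|\le\rho+N\kappa$. Subtracting gives $\beta\le C(\rho+\kappa+\eps/\kappa)$, which is false if $C_2$ is large.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:B}]
Let $R=[t_0,t_1]\times[s_0,s_1]\subset\Sigma$ and $|\lambda|\le2N$. Let $M$ and $M_0$ be the maxima of $Z(t,s)-\lambda(t-s)$ over $R$ and over its lower sides. This function is $3N$-Lipschitz in each variable. We suppose that $M>M_0+C_3\kappa$ and derive a contradiction for large $C_3$. If $C_3\ge3N$, then $t_1-t_0>\eps$.

\textbf{Step 1: Eliminating time.} Define the $L$-Lipschitz functions
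\[
\hat w(x)=\max_{t\in\T\cap[t_0,t_1]}\big(w(x,t)-\lambda t\big),\qquad
\hat v(y)=\min_{s\in[s_0,s_1]}\big(v(y,s)+(\beta-\lambda)s\big).
\]
By \eqref{E:W}, $|\sup_X(\hat w-\hat v)-M|\le C\kappa$. On the edge $I_i$, put
\[
p_i=\limsup_{x\downarrow0}\frac{\hat w(x)-\hat w(0)}{x}\ \text{ if } h=0,\qquad
p_i=\frac{\hat w(h_i)-\hat w(0)}{h}\ \text{ if } h>0.
\]
Let $\phi_i(\xi)=p_i\xi+\xi(\xi-h)/2\kappa$. For $\delta\in(0,\kappa)$, let $(x_i,y_i)$ maximize
\[
\Phi_i(x,y)=\hat w(x)-\hat v(y)-\phi_i(x-y)+\delta\big(\zeta(x)+\zeta(y)\big)
\]
over $X_i\times\overline{I_i}$. Comparison with $(x_i,x_i)$ gives $|x_i-y_i|\le C\kappa$, and hence $|\phi_i(x_i-y_i)|\le C\kappa$.

We have $x_i>0$ for every $i$. Indeed, if $h=0$, then
\[
\limsup_{x\downarrow0}\frac{\Phi_i(x,y)-\Phi_i(0,y)}{x}=\frac y\kappa+\delta>0.
\]
If $h>0$, then $\Phi_i(h,y)-\Phi_i(0,y)=hy/\kappa+\delta\zeta(h)>0$.

\textbf{Step 2: The relevant times avoid the lower sides.} Fix $\delta$ so small that $\max\Phi_j\ge M-C\kappa$ for some $j$. If $y_j=0$, then $x_j\le C\kappa$, and so $\hat w(0)-\hat v(0)\ge M-C\kappa$. Let $C_*$ be a constant valid in both of these inequalities. Call an index $i$ \emph{high} if $\max\Phi_i\ge M-C_*\kappa$. Thus $j$ is high. Since $\Phi_i(0,0)=\hat w(0)-\hat v(0)$, every index is high if $y_j=0$.

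Let $(x,y)$ be either $(x_i,y_i)$ with $i$ high, or, in the case $y_j=0$, the pair $(0,0)$. Then $|x-y|\le C\kappa$ and $\hat w(x)-\hat v(y)\ge M-C\kappa$. Any times $t,s$ that realize $\hat w(x)$ and $\hat v(y)$ therefore satisfy $Z(t,s)-\lambda(t-s)\ge M-C\kappa$. We fix $C_3$ so large that this forces
\begin{equation}\label{E:inside}
t\ge t_0+\eps,\qquad s>s_0.
\end{equation}

\textbf{Step 3: The equations on the edges.} Let $i$ be high, and let $\bar t_i,\bar s_i$ realize $\hat w(x_i)$ and $\hat v(y_i)$. By \eqref{E:inside}, (S1) applies at $(x_i,\bar t_i)$ to the test function $\lambda t+\phi_i(x-y_i)-\delta\zeta(x)$, with $m=2/\kappa$. It gives
\[
\lambda+H_i\big(\bar t_i,x_i,\phi_i'(x_i-y_i)-\delta\zeta'(x_i)\big)\le C\eps/\kappa.
\]
Put $q_i=\phi_i'(x_i-y_i)+\delta\zeta'(y_i)$, so that $|q_i|\le L+2$. Since $|\bar t_i-\bar s_i|\le\rho$, for large $C_2$ we obtain
\begin{equation}\label{E:strict}
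\lambda-\beta+H_i(\bar s_i,y_i,q_i)\le C(\rho+\kappa+\eps/\kappa)-\beta<0.
\end{equation}
On the other hand, let
\[
\psi_i(y,s)=(\lambda-\beta)s+\phi_i(x_i)-\phi_i(x_i-y)+\delta\zeta(y).
\]
The minimum of $v-\psi_i$ over $\overline{I_i}\times[s_0,s_1]$ is attained at $(y_i,\bar s_i)$, where $\partial_y\psi_i=q_i$. If $y_i>0$, the super-solution inequality contradicts \eqref{E:strict}. Hence $y_i=0$ for every high $i$.

\textbf{Step 4: The junction.} In particular $y_j=0$. So every index is high and every $y_i$ is zero. We may take all the $\bar s_i$ equal to one time $\bar s$ that realizes $\hat v(0)$.

By \eqref{E:inside}, (S2) applies at a time that realizes $\hat w(0)$. We use it with $c_i=p_i$ and $r=h$ if $h>0$, and with arbitrary $c_i>p_i$ and small $r$ if $h=0$. In both cases we obtain $\sum_ip_i\ge0$. Since $x_i\ge h$,
\[
\sum_iq_i=\sum_i\Big(p_i+\frac{2x_i-h}{2\kappa}+\delta\Big)>0.
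\]
The functions $\psi_i$ agree at $y=0$, so they form a test function $\psi$ on the junction. The minimum of $v-\psi$ over $\I\times[s_0,s_1]$ is attained at $(0,\bar s)$. Because $\sum_iq_i>0$, the junction condition for $v$ gives an index $i$ with $\lambda-\beta+H_i(\bar s,0,q_i)\ge0$. This contradicts \eqref{E:strict}.
\end{proof}

\section{The Cauchy Problem: Vanishing Viscosity Limit}\label{S:visc}

\begin{proof}[Proof of Theorem \ref{T:visc}]
By Proposition \ref{P:known}, replacing $u_0$ by $\tilde u_0$ changes $u$ and $u^\eps$ by at most $L\eps$. So we may assume that both are $L$-Lipschitz.

We check that $u^\eps$ is an $\eps$-sub-solution with $h=k=0$. Condition (S1) follows from $\eps\varphi_{xx}\le\eps m$. Suppose that the hypothesis of (S2) holds with $\sum_ic_i<0$. Choose $\eta>0$ with $\sum_i(c_i+\eta)<0$. For every $A>0$, the function
\[
u^\eps(x,t')-\lambda t'-(c_i+\eta)x+Ax^2
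\]
has a local maximum at $(0,t)$ relative to times $t'\le t$. The junction condition gives
\[
\lambda+2\eps A+\min_iH_i(t,0,c_i+\eta)\le0,
\]
which is false for large $A$. So (S2) holds.

Theorem \ref{T:comp} now gives $u^\eps-u\le C\eps^{1/3}$. That theorem does not use coercivity, so it also applies after the substitution \eqref{E:flip}. This gives the opposite bound.
\end{proof}

\section{The Cauchy Problem: Finite-Difference Approximation}\label{S:scheme}

\begin{proof}[Proof of Theorem \ref{T:scheme}]
Let $\eps=\max\{h,k\}$, and extend $U$ to an $L$-Lipschitz function on $\I\times[0,T]$. The hypothesis of (S2) gives $hc_i\ge U(h_i,t)-U(0,t)$. The right sides sum to zero by \eqref{E:scheme}, so (S2) holds.

In the situation of (S1), monotonicity gives
\[
\frac{\varphi(x,t)-\varphi(x,t-k)}{k}+F_i\big(t-k,x,D^-\varphi(x,t-k),D^+\varphi(x,t-k)\big)\le0.
\]
The three difference quotients are within $2\eps m$ of the corresponding derivatives at $(x,t)$. Comparison with the points $(x\pm h,t)$ shows that
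\[
|\varphi_x(x,t)|\le\sup|D^\pm U|+\tfrac12mh\le\sup|D^\pm U|+1.
\]
By (F2), (F3) and the Lipschitz continuity of $H_i$ in time, we get $\varphi_t+H_i(t,x,\varphi_x)\le C\eps(1+m)$.

Thus $U$ is an $\eps$-sub-solution for a suitable $\Lambda$, and Theorem \ref{T:comp} bounds $U-u$. The function $-U$ solves the scheme with operators $-F_i(t,x,-p_-,-p_+)$. These satisfy (F1)--(F3) for the Hamiltonians in \eqref{E:flip}, which gives the bound on $u-U$.
\end{proof}

\section{The Cauchy Problem: Optimality of the Rate}\label{S:sharp}

The examples use the classical oscillating boundary layer of the heat equation. For $a,P>0$, let $\omega$ be the square root of $\mathrm{i}/(\eps P)$ with positive real part, and put
\[
z(x,t)=-aP\operatorname{Re}\big(e^{\mathrm{i}t/P}(1-e^{-\omega x})\big).
\]
Direct computation gives
\begin{equation}\label{E:z}
z_t-\eps z_{xx}=a\sin(t/P),\quad z(0,t)=0,\quad|z|\le2aP,\quad|z_x|\le a\sqrt{P/\eps}.
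\end{equation}

\subsection{Convex Hamiltonians}
Consider \eqref{E:example} with $u_0=0$. The Lipschitz function $u$ solves its equation almost everywhere. Hence $u_t\le f$ on $I_1$ and $u_t\le-f$ on $I_2$. By continuity at the junction,
\begin{equation}\label{E:drop}
u(0,t)\le-\int_0^t|f|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:sharp}\textup{(i)}]
Take $a=P=\eps^{1/3}$, so that $|z_x|\le1$. Let $\underline u=z-2a^2$ on $I_1$ and $\underline u=-z-2a^2$ on $I_2$. By \eqref{E:z}, $\underline u$ solves the equation and the junction condition in \eqref{E:visc}, and $\underline u\le0$ initially. Hence $u^\eps(0,T)\ge-2a^2$. On the other hand, \eqref{E:drop} gives $u(0,T)\le-2aT/\pi+Ca^2$.

The Lax-Friedrichs scheme with $h=2k=\eps$ is \eqref{E:scheme} with
\[
F_i(t,x,p_-,p_+)=H_i\Big(t,\frac{p_-+p_+}{2}\Big)-(p_+-p_-).
\]
It is monotone. The centered differences of $\underline u$ are at most $1$ in absolute value. Since $|z_{tt}|\le2$ and $|z_{xxxx}|\le\eps^{-2}$, the truncation error of $\underline u$ is at most
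\[
\frac k2\sup|z_{tt}|+\frac{\eps h^2}{12}\sup|z_{xxxx}|\le\eps.
\]
Also $\underline u$ satisfies the discrete junction condition, by antisymmetry. Induction on the time step gives $U\ge\underline u-\eps t$. We conclude by comparing with \eqref{E:drop} at the last grid time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}\textup{(ii)}]
Let $a_n=10^{-n}$. For all large $n$, choose a multiple $l_n$ of $2\pi a_n$ in $[T/4n^2,T/2n^2]$, and put $t_n=\sum_{j\ge n}l_j\le T$. Define
\[
f(t)=a_n\sin\big((t-t_{n+1})/a_n\big)\quad\text{on } [t_{n+1},t_n],
\]
and $f=0$ elsewhere. Then $f$ is $1$-Lipschitz, and $\int_0^{t_{n+1}}|f|\le\frac29a_nl_n$.

Given a small $\eps$, choose $n$ with $a_n\le\eps^{1/3}<10a_n$. The function $-\int_0^t|f|$ is a sub-solution of \eqref{E:visc}, so $u^\eps(\cdot,t_{n+1})\ge-\frac29a_nl_n$. On $[t_{n+1},t_n]$ we compare $u^\eps$ with a translate of $\underline u$, built with $a=P=a_n$. This gives
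\[
u^\eps(0,t_n)\ge-\tfrac29a_nl_n-2a_n^2.
\]
By \eqref{E:drop}, $u(0,t_n)\le-\frac2\pi a_nl_n$. The difference is at least $ca_n/n^2$, which proves the claim.
\end{proof}

\subsection{Time-independent Hamiltonians}
The oscillation must now be carried by the initial datum. We use a steep ramp on $I_1$ whose foot moves back and forth at distance $O(a)$ from the junction. Since $H_1$ grows with $x$, the position of the foot sets the rate at which this edge pulls the junction value down.

\begin{proof}[Proof of Theorem \ref{T:sharp}\textup{(iii)}]
In this proof $C$ denotes absolute constants. We shall fix an absolute constant $A$, then a large integer $n\ge\max\{A,1/T\}$, and finally take $\eps$ small. Define $a$, $P$ and $T_0$ by
\[
\eps=4na^3,\qquad P=na,\qquad T_0=1/n.
\]
We work on $[0,T_0]$. Let
\[
H_1(x,p)=\Gamma(p)+\min\{x,1\},\qquad H_2(p)=(|p|-1)^++2a,
\]
where $\Gamma(p)=|p|$ for $p\le1$, $\Gamma(p)=2-p$ for $1\le p\le4$, and $\Gamma(p)=p-6$ for $p\ge4$. Put
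\[
Y(t)=a\big(2+\sin(t/P)\big),\qquad S(x,t)=2x+\int_0^x\min\{y,1\}\,dy-2Y(t+x).
\]
Then $1\le S_x\le4$, $|S_t|\le2/n$ and $\eps S_{xx}\ge-8a^2$. Moreover $S_t+H_1(x,S_x)=0$, and
\begin{equation}\label{E:ramp}
|S(x,t)-2(x-Y(t))|\le9a/n\qquad\text{for } 0\le x\le4a.
\end{equation}
The datum is $u_0=\max\{0,S(\cdot,0)\}$ on $I_1$ and $u_0=x/2$ on $I_2$. It is $4$-Lipschitz. Assumptions \eqref{A:lip}--\eqref{A:data} hold uniformly in $\eps$.

\textbf{Step 1: A lower bound for $u^\eps$.} Let
\[
g(t)=-\int_0^tY-\frac{Aat}{n}-2na^2,
\]
and define
\[
\underline u=\max\{g,\ S-8a^2t\}\ \text{ on } I_1,\qquad\underline u=g+\frac x2+z\ \text{ on } I_2.
\]
Since $|g|<a$ and $S(0,t)\le-2a$, we have $\underline u=g$ on $I_1$ near the junction. In particular $\underline u$ is continuous. By \eqref{E:z}, $\underline u\le u_0$ initially.

The function $S-8a^2t$ is a viscous sub-solution on $I_1$. Wherever $g\ge S-8a^2t$, \eqref{E:ramp} and $S_x\ge1$ give $x\le Y(t)+Ca/n$. At such points $g'+H_1(x,0)\le0$, provided $A\ge C$. So $\underline u$ is a sub-solution on $I_1$.

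On $I_2$ we have $|z_x|\le\frac12$, so $0\le\underline u_x\le1$. Therefore
\[
\underline u_t-\eps\underline u_{xx}+H_2(\underline u_x)=-Aa/n\le0.
\]
The slopes of $\underline u$ at the junction have a non-negative sum. Thus $\underline u$ is a sub-solution of \eqref{E:visc}, and
\begin{equation}\label{E:low}
u^\eps(0,T_0)\ge g(T_0).
\end{equation}

\textbf{Step 2: An upper bound for $u$.} Let $J_0$ be the union of the intervals of length $a$ centered at the zeros of $\sin(t/P)$. Let $J_\pm$ be the set of times outside $J_0$ at which $\pm\sin(t/P)>0$. Let $\mu$ be the continuous function that equals $\mp3a$ on $J_\pm$ and is affine on each interval of $J_0$. Then $\mu(0)=0$ and $|\mu'|\le6$. Define a Lipschitz function $\bar g$ by $\bar g(0)=0$ and
\[
\bar g'=-Y+Aa/n\ \text{ on } J_+,\qquad\bar g'=-2a\ \text{ on } J_-,\qquad\bar g'=25a\ \text{ on } J_0.
\]
Note that $-3a\le\bar g'\le25a$. Put $b(x,t)=\bar g(t)+\mu(t)x$ and
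\[
\bar u=\max\{b,S\}\ \text{ on } I_1,\qquad\bar u=\bar g+2x\ \text{ on } I_2.
\]
Then $\bar u\ge u_0$ initially. The function $S-b$ is strictly increasing in $x$, and $|b|\le26a/n$ on $[0,4a]$. By \eqref{E:ramp}, $S-b$ has a single zero $\xi(t)\in(0,4a)$, and
\[
|\xi-Y|\le Ca/n,
\]
with $C$ independent of $A$.

We check that $\bar u$ is a super-solution of \eqref{E:HJ} in the interior of each interval of $J_0$, $J_+$ and $J_-$. On $I_2$ this follows from $\bar g'+1\ge0$. On $I_1$ it is clear for $x>\xi$. For $x\le\xi$ we have
\[
b_t+H_1(x,b_x)=\bar g'+\mu'x+|\mu|+x\ge0,
\]
because $\bar g'+|\mu|\ge0$ on $J_\pm$, while $b_t\ge25a-24a=a$ on $J_0$.

Suppose that a test function $\psi$ touches $\bar u$ from below at $(\xi(t),t)$. Its gradient is $(1-\vartheta)Db+\vartheta DS$ for some $\vartheta\in[0,1]$. Regard $\psi_t+\Gamma(\psi_x)+\xi$ as a function of $\vartheta$. It is non-negative at both endpoints, affine where $\psi_x\le0$, and concave where $\psi_x\ge0$. So it suffices to check the value at $\psi_x=0$, in the case $\mu<0$. There $\vartheta\le3a$, and for small $a$,
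\[
\psi_t+\xi\ge b_t+\xi-3a(|b_t|+|S_t|)\ge b_t+\xi-7a/n.
\]
This is non-negative on $J_0$, where $b_t\ge a$. It is non-negative on $J_+$ if $A\ge C+7$. We now fix $A$ large enough for this and for Step 1.

Finally, suppose that $\psi$ touches $\bar u$ from below at the junction. Then $\psi_t=\bar g'$ and $\psi_{x_1}\le\mu$. On $J_0\cup J_-$ we have $\psi_t+H_2(\psi_{x_2})\ge\bar g'+2a\ge0$. On $J_+$ we have $\psi_t+H_1(0,\psi_{x_1})\ge\bar g'+3a\ge0$. So the junction condition holds.

Applying comparison on the successive time intervals gives $u\le\bar u$. The set $J_0\cap[0,T_0]$ has measure at most $T_0/n+a$. Hence
\begin{equation}\label{E:up}
u(0,T_0)\le\bar g(T_0)\le-\int_0^{T_0}\max\{Y,2a\}+\frac{CaT_0}{n}+Ca^2.
\end{equation}

\textbf{Conclusion.} The function $\max\{Y,2a\}-Y$ has period $2\pi na$ and mean $a/\pi$. By \eqref{E:low} and \eqref{E:up},
\[
u^\eps(0,T_0)-u(0,T_0)\ge aT_0\Big(\frac1\pi-\frac Cn\Big)-Cna^2.
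\]
Fix $n$ large. For small $\eps$, the right side is at least $aT_0/4=c\eps^{1/3}$.
\end{proof}

\end{document}
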